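# Robust Recovery of Signed Streams of Pulses from the Minimal Number of Samples using Linear Programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to recover the delays and real amplitudes of a stream of pulses from noisy samples at arbitrary locations. Known guarantees for convex programs require either positive amplitudes or a separation comparable to the width of the pulse. We show that neither is needed for totally positive pulses such as the Gaussian. Suppose that the delays lie in an interval of length $L$ and are $\Delta$ apart, and let $s>L/\Delta$ be an integer. Then the stream can be recovered from any $2s$ samples, which is the information-theoretic minimum. The method solves $O(s^3\log(N\Delta+1))$ small linear programs, where $1/N$ is the working resolution. This count depends neither on the pulse nor on the sample locations. The error is proportional to the noise level. For the Gaussian, the error constant is independent of the length of the stream at every sampling density above $2/\Delta$.

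## 1. Introduction

Our object of study is a stream of pulses

$$\sum_m c_mK(t-t_m)=(K*x)(t),\qquad x=\sum_m c_m\delta_{t_m}. \tag{1.1}$$

The pulse $K$ is known. The delays $t_m\in[0,L]$, the real amplitudes $c_m$ and the number of terms are not. We observe the stream at points $\lambda_1<\dots<\lambda_n$ that we do not control:

$$y=Ax+e,\qquad (Ax)_i:=(K*x)(\lambda_i), \tag{1.2}$$

where $e$ is noise or model mismatch. If the delays are $\Delta$ apart, the stream has about $2L/\Delta$ degrees of freedom. We ask whether that many samples permit efficient and robust recovery.

Parametric methods reach the minimal number of samples when the measurements have an algebraic structure. Examples are equispaced samples of a Gaussian stream [24], consecutive Fourier coefficients [19], and purpose-built multichannel systems [12]. Irregular sampling destroys this structure. Iterative least squares applies more widely [18], but its analysis assumes a nondegenerate parametrization, and in particular a known number of pulses.

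A second approach minimizes the total variation (TV) norm of $x$ [5, 11]. Bendory, Dekel and Feuer [2] proved that this is robust for a broad class of pulses. They assume that the whole signal is observed on a fine grid and that $\Delta\ge\nu\sigma$, where $\sigma$ is the width of the pulse and $\nu$ depends on its shape. They also asked whether convex optimization can recover a stream from its projection onto a span of shifts of one function, which amounts to the data (1.2). Bernstein and Fernandez-Granda [3] treated irregular samples of Gaussian and Ricker pulses. They need a separation proportional to $\sigma$, and two samples close to each unknown delay.

For positive amplitudes much more is known. When the measurements form a Chebyshev system, $k$ pulses are recovered by a convex program from $2k+1$ samples, without separation [8, 21, 10]. Sharp sampling theorems for totally positive pulses are also available when the delays are known [13, 23, 9].

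We treat unknown delays, unknown signs, arbitrary samples and arbitrary $\Delta/\sigma$ together. As far as we know, no efficient method was available in this setting. The new tool is a majority inequality. Fit the data with a guessed set of delays, and flag each interval across which the fitted amplitudes fail to alternate in sign. Unless the fit is already within the noise level, more than half of the flagged intervals contain a true delay. This is a linear inequality on the unknown support, and it drives a simultaneous bisection for all the delays.

The argument has classical ingredients. Alternation and variation diminution have long been used to certify the optimality of nonlinear approximations [4, 16]. Our update combines probabilistic bisection [14] with multiplicative weights [17, 1]. The overall scheme, in which a candidate is either rounded or cut off, is borrowed from combinatorial optimization [6].

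Section 2 describes the algorithm and states the results, and Section 3 proves them. Section 4 discusses computation, and Section 5 lists limitations and open questions.

## 2. Main Results

**Definition 2.1.** The stream (1.1) is *$\Delta$-separated* if its delays lie in $[0,L]$ and $|t_m-t_{m'}|\ge\Delta$ for $m\ne m'$.

**Definition 2.2.** A real function $K\in C^\infty(\mathbb R)$ is a *totally positive pulse* if it has the following properties.

1. *Decay:* $K'$ and $(1+t^2)K(t)$ are bounded.
2. *Positivity:* $\det[K(\lambda_i-t_j)]_{i,j\le r}>0$ for all $r$, all $\lambda_1<\dots<\lambda_r$ and all $t_1<\dots<t_r$.
3. *Zeros:* a nontrivial combination of $r$ translates of $K$ has at most $r-1$ real zeros, counted with multiplicity.

**Remark 2.3.** Examples are the Gaussian $e^{-t^2/2\sigma^2}$, the hyperbolic secant, and the Gaussian convolved with finitely many one-sided exponentials [16]. The width is arbitrary.

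Throughout, $K$ is a totally positive pulse, $s$ is an integer with $s>L/\Delta$, and **$n\ge2s$**. Put

$$\ell:=L/s,\qquad \rho:=\tfrac13\min(\Delta-\ell,\ \ell).$$

Fix $N\ge1/\rho$ and call $\mathbb Z/N$ the *grid*. Define the *windows* and their overlaps by

$$J_k:=[(k-1)\ell-\rho,\ k\ell+\rho]\cap[0,L]\quad(1\le k\le s),\qquad Z_k:=J_k\cap J_{k+1}\quad(1\le k<s).$$

Each window is shorter than $\Delta$, so it contains at most one delay. Each $Z_k$ has length $2\rho$. Windows that are not neighbors are at least $\rho$ apart.

For a set $S=\{\xi_1<\dots<\xi_m\}$ with $m<n$, consider the linear program

$$E(S):=\min_{\operatorname{supp}z\subset S}\|Az-y\|_\infty, \tag{2.1}$$

and let $x_S$ be its solution. Suppose that $E(S)>0$. By the Chebyshev alternation theorem [7], there are indices $i_0<\dots<i_m$ and a sign $\epsilon$ with

$$(Ax_S-y)_{i_l}=\epsilon(-1)^lE(S),\qquad l=0,\dots,m. \tag{2.2}$$

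**Definition 2.4.** For $1\le j\le m$, let $v_j$ be the sign of $x_S(\{\xi_j\})$, with $v_j=1$ if this mass is zero. Set

$$\xi_0=-\infty,\quad v_0=-\epsilon,\qquad \xi_{m+1}=+\infty,\quad v_{m+1}=\epsilon(-1)^{m+1}.$$

The closed intervals $[\xi_j,\xi_{j+1}]$, $0\le j\le m$, are the *gaps* of $S$. A gap is *flagged* if $v_j=v_{j+1}$. We write $f(S)$ for the number of flagged gaps, and $F(S)$ for the set of real numbers that lie in no unflagged gap.

**Algorithm.** The input is $y$ and a tolerance $\delta\ge0$. Initially $p_k$ is the uniform distribution on the grid points of $J_k$. Repeat the following steps.

1. Let $u_k$ be a median of $p_k$, that is, a grid point of $J_k$ with mass at most $1/2$ strictly on each side. Put $U=\{u_1,\dots,u_s\}$.
2. For each $k<s$, choose two off-grid *separators* $b_k,b_k'\in Z_k$, at distance at least $\rho/4$ from each other and from $U$. Put $S_0=U\cup\{b_1,\dots,b_{s-1}\}$. Let $S_k$ be $S_0$ with $b_k$ replaced by $b_k'$.
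3. If $E(S_k)\le\delta$ for all $0\le k<s$, stop. Output $\tilde x:=x_{S_0}$ and its restriction $\hat x$ to $U$.
4. Otherwise take one of these sets $S$ with $E(S)>\delta$. Let $\beta_1<\dots<\beta_{s-1}$ be its separators, and let $\beta_0=-\infty$, $\beta_s=+\infty$. For each $k$, multiply $p_k$ by $1+\frac1{2s}$ on
$$F_k:=F(S)\cap(\beta_{k-1},\beta_k)$$
and renormalize. We call this step an *update*.

Step 2 is always possible. Only $u_k$ and $u_{k+1}$ can be within $\rho/4$ of $Z_k$, and deleting their $\rho/4$-neighborhoods leaves a subset of $Z_k$ of measure at least $\rho$.

Our first result concerns exact data.

**Theorem 2.5.** *Let $x$ be $\Delta$-separated with delays on the grid, and let $y=Ax$ consist of any $n\ge2s$ samples. With $\delta=0$, the algorithm stops after at most $8s^2\log(N\Delta+1)$ updates, and $\hat x=x$.*

**Remark 2.6.** The number of samples is optimal. Suppose that $L/\Delta$ is not an integer, so that we may take $s=\lceil L/\Delta\rceil$. For small $\tau>0$, the sets $\{j\Delta\}_{0\le j<s}$ and $\{j\Delta+\tau\}_{0\le j<s}$ both lie in $[0,L]$. If $n<2s$, then $A$ annihilates a nonzero measure on their union. Hence two distinct $\Delta$-separated streams have the same samples, whatever the pulse. These delays can be taken on the grid when $N\Delta$ is an integer and $N$ is large.

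To measure errors off the grid, we use the norm

$$\|h\|_*:=\sup_\varphi\Big|\int\varphi\,dh\Big|.$$

The supremum runs over *test functions*: functions $\varphi\in C^3$ that are supported in an interval of length one and satisfy $\|\varphi^{(j)}\|_\infty\le1$ for $0\le j\le3$.

**Theorem 2.7.** *Let $x$ be $\Delta$-separated with arbitrary real delays, let $y=Ax+e$ consist of any $n\ge2s$ samples, and let*

$$\delta\ge\|e\|_\infty+\|K'\|_\infty\|x\|_{TV}/N.$$

*The last term may be omitted if the delays lie on the grid. Then the algorithm stops after at most $8s^2\log(N\Delta+1)$ updates, and:*

1. *$\tilde x$ has at most $2s-1$ atoms and $\|A\tilde x-y\|_\infty\le\delta$;*
2. *$\hat x$ has at most $s$ atoms and $\|\hat x-x\|_*\le C\delta$, where $C$ does not depend on $x$, $e$, $\delta$ or $N$.*

The first assertion involves no condition number. Whenever some separated stream on the grid explains the data to within $\delta$, the algorithm finds a sparse stream that does so too.

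To interpret the second, take a smooth cutoff $\chi$ that equals one near $t_m$ and vanishes near the other delays. Then

$$\int\chi\,d\hat x=c_m+O(\delta),\qquad \int(t-t_m)\chi\,d\hat x=O(\delta).$$

So the local mass of $\hat x$ gives $c_m$ to within $O(\delta)$. When $|c_m|$ is well above this error, the local center of mass gives $t_m$ to within $O(\delta/|c_m|)$. Since $N$ enters the cost only through its logarithm, noiseless streams on the continuum are recovered to accuracy $\varepsilon$ with $O(\log(1/\varepsilon))$ linear programs, for a fixed geometry.

For long streams, $C$ should not grow with $L$. We prove this for the Gaussian. Recall that the lower Beurling density of a set $\Lambda$ is

$$D^-(\Lambda):=\liminf_{r\to\infty}\ \inf_u\frac{\#(\Lambda\cap[u,u+r])}{r}.$$

**Theorem 2.8.** *Let $K(t)=e^{-t^2/2\sigma^2}$, with $\sigma,\Delta>0$ arbitrary. Let $\Lambda\subset\mathbb R$ be uniformly discrete with $D^-(\Lambda)>2/\Delta$. Fix $\ell<\Delta$ with $D^-(\Lambda)>2/\ell$. Then there are constants $R$ and $C$ such that the following holds for every $s$. If $L=s\ell$ and the samples are taken at $\Lambda\cap[-R,L+R]$, then $n\ge2s$ and Theorem 2.7 holds with this $C$.*

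By Remark 2.6, the density $2/\Delta$ cannot be lowered. The set $\Lambda$ may have holes that are much longer than $\sigma$ and contain many pulses. Table 1 compares the hypotheses with those of earlier work.

| Method | Amplitudes | Separation | Samples |
|---|---|---|---|
| TV minimization [2] | signed | $\ge\nu\sigma$ | an entire fine grid |
| TV minimization [3] | signed | a multiple of $\sigma$ | two close to each delay |
| Nonnegative feasibility [10] | positive | none | any $2k+1$ |
| Annihilating filter [24] | signed | none | $2k$, equispaced |
| This paper | signed | any $\Delta>0$ | any $2s$ |

*Table 1. Conditions for the recovery of Gaussian streams. Here $k$ is the number of pulses and $s>L/\Delta$.*

## 3. Proof of main results

All three theorems rest on one inequality, which takes the place of the dual certificate in [2].

### 3.1 The majority theorem

**Theorem 3.1.** *Let $S$ have $m<n$ points and satisfy $E(S)>\delta$. Let $x$ be a measure with finite support $T$ and $\|Ax-y\|_\infty\le\delta$. If each gap of $S$ contains at most one point of $T$, then*

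$$\#(T\cap F(S))\ge\frac{f(S)+1}{2}. \tag{3.1}$$

*Proof.* Put $h=x_S-x$. By (2.2) and $E(S)>\delta$,

$$\epsilon(-1)^l(Ah)_{i_l}>0,\qquad l=0,\dots,m. \tag{3.2}$$

We first show that there are points $\tau_0<\dots<\tau_m$ with

$$\epsilon(-1)^lh(\{\tau_l\})>0. \tag{3.3}$$

This is the classical variation diminishing property [16, 20], and the proof is short. Split the support of $h$ into $r$ maximal consecutive blocks of constant sign. If $r\ge m+2$, then (3.3) is immediate.

Suppose that $r\le m+1$. Let $B$ be the $r\times r$ matrix whose entries are the integrals of $K(\lambda_i-t)$ against $|h|$ over the blocks, with rows $i=i_0,\dots,i_{r-1}$. By multilinearity all minors of $B$ are positive, so the entries of $B^{-1}$ have checkerboard signs. The matrix $B$ maps the vector of block signs to the corresponding entries of $Ah$. By (3.2), the first block therefore has sign $\epsilon$. If $r\le m$, the same argument with rows $i_1,\dots,i_r$ gives the sign $-\epsilon$, a contradiction. Hence $r=m+1$, and (3.3) follows.

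Now consider the word $v_0v_1\cdots v_{m+1}$. It has $m+1-f(S)$ sign changes. For each $t\in T$, insert the sign of $-x(\{t\})$ between the two letters of a gap containing $t$. If $t\in S$ there are two such gaps, and we choose an unflagged one when possible. Each gap receives at most one letter, and flagged gaps receive letters only from $T\cap F(S)$.

Inserting a letter between opposite signs creates no new sign change. Inserting it between equal signs creates at most two. So the enlarged word has at most

$$m+1-f(S)+2\,\#(T\cap F(S))$$

sign changes.

Wherever $h=x_S-x$ is nonzero, its sign is one of the letters contributed by that point. By (3.3), the enlarged word contains the subword

$$-\epsilon,\ \epsilon,\ -\epsilon,\ \dots,\ \epsilon(-1)^m,\ \epsilon(-1)^{m+1},$$

whose first and last letters are $v_0$ and $v_{m+1}$. This subword has $m+2$ sign changes. Comparing the two counts gives (3.1). ∎

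### 3.2 Proof of Theorem 2.5

We need the following bound on the number of updates.

**Proposition 3.2.** *Suppose that some measure $x^\circ$ on the grid points of $[0,L]$ has at most one atom in each window and satisfies $\|Ax^\circ-y\|_\infty\le\delta$. Then the algorithm makes at most $8s^2\log(N\Delta+1)$ updates.*

Apply the proposition with $x^\circ=x$ and $\delta=0$. When the algorithm stops, $Ax_{S_k}=y$ for all $k$. By total positivity, $A$ annihilates no nonzero measure with at most $2s$ atoms.

The measure $x_{S_0}-x_{S_k}$ has at most $2s$ atoms, so it vanishes. Since $b_k\notin S_k$, it follows that $x_{S_0}$ has no mass at $b_k$. Thus $\hat x=x_{S_0}$ and $A(\hat x-x)=0$. The measure $\hat x-x$ also has at most $2s$ atoms, so $\hat x=x$. ∎

#### 3.2.1 Proof of Proposition 3.2

Let $O$ be the set of indices $k$ for which $J_k$ contains an atom of $x^\circ$, and call that atom $t^{(k)}$. Define

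$$\Phi:=\sum_{k\in O}\log p_k(t^{(k)}).$$

Always $\Phi\le0$, and initially $\Phi\ge-s\log(N\Delta+1)$. It suffices to show that each update increases $\Phi$ by at least $1/(8s)$.

Consider an update made with the set $S$, and write $f=f(S)$. Every gap lies in some $[\beta_{k-1},\beta_k]$, and

$$[\beta_{k-1},\beta_k]\cap[0,L]\subset J_k.$$

Hence every gap contains at most one atom of $x^\circ$, and Theorem 3.1 applies. The separators are off the grid, so each atom in $F(S)$ lies in some $F_k$ and equals $t^{(k)}$. Therefore

$$\#\{k\in O:\ t^{(k)}\in F_k\}\ge\frac{f+1}{2}. \tag{3.4}$$

In particular $f+1\le2s$.

Let $f_k$ be the number of flagged gaps in $[\beta_{k-1},\beta_k]$. We claim that $p_k(F_k)\le f_k/2$. If $f_k=0$, then $F_k$ is empty. If $f_k\ge2$, the claim is trivial. If $f_k=1$, then $F_k$ is the interior of one gap. Since $u_k\in S$, this interior lies strictly on one side of $u_k$, so its mass is at most $1/2$. Summing over $k$ gives

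$$\sum_kp_k(F_k)\le\frac f2. \tag{3.5}$$

Put $\eta=1/(2s)$. The update multiplies $p_k$ by $(1+\eta\mathbf 1_{F_k})/(1+\eta p_k(F_k))$. By (3.4) and (3.5), the increase in $\Phi$ is at least

$$\frac{f+1}{2}\log(1+\eta)-\frac{\eta f}{2}\ \ge\ \frac\eta2-\frac{(f+1)\eta^2}{4}\ \ge\ \frac1{8s}.\qquad∎$$

### 3.3 Proof of Theorem 2.7

Call a set a *transversal* if it is contained in some $\{\tau_1,\dots,\tau_s\}$ with $\tau_k\in J_k$. Let $\kappa$ be the least constant such that

$$\|h\|_*\le\kappa\|Ah\|_\infty \tag{3.6}$$

for all measures $h$ supported on a union of two transversals. Any such union $\Gamma$ has at most four points in each interval of length less than $\rho$. It also satisfies

$$\#(\Gamma\cap I)\le 2|I|/\ell+6\quad\text{for every interval }I. \tag{3.7}$$

**Lemma 3.3.** *The constant $\kappa$ is finite.*

Obtain $x^\circ$ from $x$ by rounding the delays down to the grid. Its atoms are more than $\Delta-1/N\ge\ell+2\rho$ apart, so each window contains at most one. The assumption on $\delta$ gives $\|Ax^\circ-y\|_\infty\le\delta$. Proposition 3.2 now yields the bound on the number of updates, and the stopping rule yields the first assertion.

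For the second assertion, fix $1\le k<s$. The measure $h_k=x_{S_0}-x_{S_k}$ satisfies $\|Ah_k\|_\infty\le2\delta$. It is supported on the union of $U$ and

$$\{b_1,\dots,b_k,b_k',b_{k+1},\dots,b_{s-1}\}.$$

Both sets are transversals, because $Z_j=J_j\cap J_{j+1}$. The point $b_k$ is at distance at least $\rho/4$ from the rest of this union, and $x_{S_k}$ has no mass there. Testing (3.6) with a bump at $b_k$ gives

$$|x_{S_0}(\{b_k\})|\le2C_\rho\kappa\delta,$$

where $C_\rho$ depends only on $\rho$.

The points $b_k$ are $\rho$ apart. By the decay of $K$, we have $\sum_k|K(\lambda-b_k)|\le W$ for all $\lambda$, where $W$ depends only on $K$ and $\rho$. Deleting the masses at the separators therefore gives

$$\|A(\hat x-x)\|_\infty\le2\delta+2C_\rho W\kappa\delta.$$

The support of $x$ is a transversal, so (3.6) applies to $\hat x-x$. We obtain

$$\|\hat x-x\|_*\le2\kappa\,(1+C_\rho W\kappa)\,\delta. \tag{3.8}$$

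None of these constants depends on $x$, $e$, $\delta$ or $N$. ∎

#### 3.3.1 Proof of Lemma 3.3

Suppose that $\|h_j\|_*/\|Ah_j\|_\infty\to\infty$. Enlarge the support of $h_j$ to a union $\Gamma_j$ of two transversals with exactly $2s$ points. Along a subsequence, $\Gamma_j$ converges to a multiset with multiplicities at most four. Group the points of $\Gamma_j$ according to their limits.

Given a test function $\varphi$, we seek $g=\sum_{i\le2s}a_iK(\lambda_i-\cdot)$ with $g=\varphi$ on $\Gamma_j$. Within each group, write these conditions in terms of successive divided differences. These have order at most three, so the right-hand sides are bounded by one.

The matrices of these systems converge to a Hermite interpolation matrix, which is invertible by property 3 of Definition 2.2. Hence, for large $j$, there is a solution with $\|a\|_1\le C$, uniformly in $j$ and $\varphi$. Then

$$\Big|\int\varphi\,dh_j\Big|=\Big|\sum_ia_i(Ah_j)_i\Big|\le C\|Ah_j\|_\infty,$$

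a contradiction. ∎

### 3.4 Proof of Theorem 2.8

Rescaling replaces $\|\cdot\|_*$ by an equivalent norm, so we may take $K(t)=G(t):=e^{-t^2/2}$. In this subsection, constants depend only on $\Lambda$, $\Delta$ and $\ell$.

Fix $D$ with $2/\ell<D<D^-(\Lambda)$. Then $\#(\Lambda\cap I)\ge D|I|-C$ for all intervals $I$, so $n\ge2s$ once $R$ is large. By (3.8), it remains to bound $\kappa$ independently of $s$. We use localized functions with prescribed zeros.

**Proposition 3.4.** *There are $c,C>0$ with the following property. For every finite set $\Gamma$ satisfying (3.7) and every $u\in\mathbb R$, there is a finite sum $g=\sum_{\lambda\in\Lambda}a_\lambda G(\cdot-\lambda)$ that vanishes on $\Gamma$ and satisfies*

$$|a_\lambda|\le Ce^{-|\lambda-u|},\qquad |g(t)|\ge c\prod_{\gamma\in\Gamma}\min(1,|t-\gamma|)\quad\text{for }|t-u|\le1.$$

Let $h$ be supported on a union $\Gamma$ of two transversals. Put $d=\min(\rho,1)/4$, and split $\Gamma$ into clusters by cutting wherever consecutive points are at least $d$ apart. Each cluster has at most four points and diameter less than one.

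Fix a cluster $\gamma_1<\dots<\gamma_r$. For $1\le j\le r$, let $g_j$ be given by Proposition 3.4 for $u=\gamma_1$ and the set $\Gamma\setminus\{\gamma_j,\dots,\gamma_r\}$. The matrix of divided differences $g_j[\gamma_1,\dots,\gamma_l]$ has bounded entries, and these vanish for $l<j$. Its diagonal entries

$$\frac{g_j(\gamma_j)}{\prod_{l<j}(\gamma_j-\gamma_l)}$$

are bounded away from zero. Indeed, the other clusters are at distance at least $d$, and by (3.7) only boundedly many of their points lie within distance one.

Hence any test function $\varphi$ agrees on the cluster with a combination of $g_1,\dots,g_r$ that has bounded coefficients. This combination vanishes on the rest of $\Gamma$.

Add these combinations over the boundedly many clusters that meet the support of $\varphi$. We obtain $g=\sum a_\lambda G(\cdot-\lambda)$ with $g=\varphi$ on $\Gamma$ and $|a_\lambda|\le Ce^{-|\lambda-u|}$ for some $u\in[0,L]$. A partition of unity shows that $\|G*h\|_\infty\le C\|h\|_*$. Splitting the sum according to whether $\lambda\in[-R,L+R]$, we get

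$$\Big|\int\varphi\,dh\Big|=\Big|\sum_\lambda a_\lambda(G*h)(\lambda)\Big|\le C\|Ah\|_\infty+Ce^{-R}\|h\|_*.$$

Take the supremum over $\varphi$, and choose $R$ with $Ce^{-R}\le1/2$. This gives $\kappa\le2C$. ∎

The proof of Proposition 3.4 uses two lemmas. The distances between consecutive points of $\Lambda$ lie in some interval $[d_0,d_1]$ with $d_0>0$. Take consecutive points $\lambda_{-M}<\dots<\lambda_M$ of $\Lambda$ and any real numbers $z_{-M}<\dots<z_{M-1}$. By Cramer's rule, the function

$$g=\sum_{|j|\le M}a_jG(\cdot-\lambda_j),\qquad a_j=(-1)^j\det[G(z_i-\lambda_k)]_{i,\ k\ne j}, \tag{3.9}$$

vanishes at every $z_i$. Its coefficients alternate strictly in sign.

**Lemma 3.5.** *The only zeros of $g$ in the strip $|\operatorname{Im}z|<\pi/d_1$ are the $z_i$, and they are simple.*

**Lemma 3.6.** *There is $q>0$, depending only on $d_0$, such that if $z_j\ge\lambda_{j+1}+q$ for all $j\ge i$, then*

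$$|a_{i+1}|\le e^{-(\lambda_{i+1}-\lambda_i)}|a_i|.$$

#### 3.4.1 Proof of Proposition 3.4

Let $\lambda_0$ be the first point of $\Lambda$ in $[u,\infty)$, and take $M>\#\Gamma$. Let $z_0<\dots<z_{M-1}$ list the points of $\Gamma\cap[u,\infty)$, followed by auxiliary points beyond $\max(u+2,\lambda_M+q)$. Choose $z_{-1}>\dots>z_{-M}$ in the same way to the left of $u$. Let $g$ be the function (3.9), normalized so that $\max_j|a_j|=1$.

For $j\ge0$ we have $\lambda_{j+1}-u\le j/D+C$. If $z_j\in\Gamma$, then (3.7) gives $z_j-u\ge(j-5)\ell/2$. Since $\ell/2>1/D$, there is $i_0$, independent of $u$, $\Gamma$ and $M$, such that $z_j\ge\lambda_{j+1}+q$ for all $j\ge i_0$. The mirror statement holds on the left.

By Lemma 3.6 and its reflection, the largest coefficient has index $|j|\le i_0$, and $|a_j|\le Ce^{-|\lambda_j-u|}$.

Suppose that the lower bound fails for every $c$. After translating $u$ to $0$, we obtain functions $g_k$, sets $\Gamma_k$ and points $t_k\in[-1,1]$ with

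$$(g_k/P_k)(t_k)\to0,\qquad P_k(z):=\prod_{\gamma\in\Gamma_k,\ |\gamma|\le2}(z-\gamma).$$

The degrees of the $P_k$ are bounded by (3.7). Pass to a subsequence along which $t_k\to t_*$, $P_k\to P$, and all centers and coefficients converge. Then $g_k$ converges locally uniformly in $\mathbb C$ to $G*\alpha$, where $\alpha$ is a nonzero finite measure. This limit is not identically zero, because the Fourier transform of $G$ never vanishes.

By the maximum principle, the entire functions $g_k/P_k$ converge locally uniformly to $(G*\alpha)/P$. By Lemma 3.5, they have no zeros in the rectangle $|\operatorname{Re}z|<2$, $|\operatorname{Im}z|<\pi/d_1$. By Hurwitz's theorem the limit does not vanish at $t_*$, a contradiction. ∎

#### 3.4.2 Proof of Lemma 3.5

This is a complex form of Descartes' rule, in the spirit of [22]. Write

$$g(z)=e^{-z^2/2}H(z),\qquad H(z)=\sum_jw_je^{\lambda_jz},$$

where the $w_j$ alternate in sign. Put $\omega=\lambda_M-\lambda_{-M}$.

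Choose $0<b<\pi/d_1$ such that $H$ has no zero on the line $\operatorname{Im}z=b$. Let $Z$ be the number of zeros in $|\operatorname{Im}z|<b$, counted with multiplicity. Let $\Theta$ be the increment of $\arg H(t+ib)$ as $t$ runs over $\mathbb R$. The argument principle on long rectangles gives

$$\pi Z=b\omega-\Theta.$$

Let $\nu(\theta)$ be the number of real zeros of

$$\operatorname{Re}\big(e^{i\theta}H(t+ib)\big)=\sum_jw_j\cos(\theta+b\lambda_j)e^{\lambda_jt}.$$

By the intermediate value theorem, $|\Theta|\le\int_0^\pi\nu(\theta)\,d\theta$. By Descartes' rule, $\nu(\theta)$ is at most the number of sign changes among the coefficients on the right. The pair $(j,j+1)$ fails to be a sign change for $\theta$ in a subset of $[0,\pi]$ of measure $b(\lambda_{j+1}-\lambda_j)$.

Hence $|\Theta|\le2M\pi-b\omega$, and so $Z\le2M$. The points $z_i$ already account for $2M$ zeros. Letting $b$ increase to $\pi/d_1$ proves the lemma. ∎

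#### 3.4.3 Proof of Lemma 3.6

Consider $\mathcal D=\det[G(z_j-\mu_k)]$ as a function of two increasing tuples $z$ and $\mu$. Increase two of its variables slightly, from $\alpha,\beta$ to $\alpha',\beta'$. Then

$$\mathcal D(\alpha,\beta)\,\mathcal D(\alpha',\beta')-\mathcal D(\alpha,\beta')\,\mathcal D(\alpha',\beta)$$

is a product of two positive minors. This is the three-term Plücker relation if the variables belong to the same tuple, and Sylvester's identity otherwise [20]. So all mixed second derivatives of $\log\mathcal D$ are nonnegative.

By (3.9), $|a_i|$ and $|a_{i+1}|$ are values of $\mathcal D$ that differ in one variable, which equals $\lambda_{i+1}$ and $\lambda_i$ respectively. It follows that $|a_{i+1}/a_i|$ can only increase when the zeros, or the other centers, move to the left.

Put $\lambda_j'=\lambda_j-Q$ for $j<i$ and $\lambda_j'=\lambda_j$ for $j\ge i$. Replace the zeros by the points $\lambda_j'+q$, $j\ne i$. For large $Q$, the hypothesis ensures that no zero moves to the right. The straight path between the two configurations preserves the order of the points. It is therefore enough to bound the ratio in the new configuration.

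The new coefficients are proportional to column $i$ of the inverse of the matrix

$$G(\lambda_j'+q-\lambda_k')=e^{-q^2/2}\,e^{-q\lambda_j'}B_{jk}\,e^{q\lambda_k'},\qquad B_{jk}:=G(\lambda_j'-\lambda_k').$$

The points $\lambda_j'$ are $d_0$ apart and the Fourier transform of $G$ is positive. By Ingham's inequality [15], $B$ is positive definite with condition number at most some $C_0=C_0(d_0)$. Thus

$$\Big|\frac{a_{i+1}}{a_i}\Big|\le e^{-q(\lambda_{i+1}-\lambda_i)}\frac{|(B^{-1})_{i+1,i}|}{(B^{-1})_{ii}}\le C_0\,e^{-q(\lambda_{i+1}-\lambda_i)}.$$

Take $q=1+d_0^{-1}\log C_0$. ∎

## 4. Computational Aspects

Each pass through the algorithm solves at most $s$ programs of the form (2.1). Each program has at most $2s$ variables and $2n$ constraints. The grid is never stored: every $p_k$ is piecewise constant, and an update adds a bounded number of pieces to it. Apart from the linear programs, the work is therefore polynomial in $n$ and $\log(N\Delta+1)$. These counts assume exact arithmetic, and we have not carried out numerical experiments.

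The procedure can also be read as solving a single convex relaxation. Let $\mathcal P$ be the polytope of tuples $(p_1,\dots,p_s)$ that satisfy

$$\sum_kp_k(F_k)\ge\frac{f(S)+1}{2}$$

for every set $S$ that could occur in Step 4. By (3.4), $\mathcal P$ contains the point masses at the true delays, rounded to the grid, with any choice of distribution in the empty windows. By (3.5), the medians of every point of $\mathcal P$ pass the stopping test. The programs (2.1) supply violated constraints, and Step 4 is a multiplicative weights step towards $\mathcal P$.

The noise level need not be known exactly. If the algorithm exceeds its budget of updates, Proposition 3.2 certifies that no $\Delta$-separated stream on the grid fits the data to within $\delta$. One may then double $\delta$ and restart.

## 5. Conclusions

For totally positive pulses, signed streams can be recovered by linear programming from the smallest possible number of samples, wherever the samples lie and however wide the pulse is. In particular, this answers the question of [2] on recovery from projections for this class of generators. The ratio $\Delta/\sigma$ affects the amplification of noise, as it must. It affects neither the number of samples nor our bound on the number of linear programs.

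The proof of Theorem 2.5 uses only the positivity of determinants. It therefore applies to any strictly totally positive kernel of two variables, for example to sums of real exponentials observed at irregular times.

The results have limits. They are univariate, and they do not cover the Cauchy kernel of [2], which is not totally positive. The error constants are not explicit, and we have proved that they are independent of the length only for the Gaussian. Finally, the number of samples is governed by the largest number of pulses that the separation allows, and not by the number actually present. Separation enters Theorem 3.1 because two pulses of opposite sign inside one unflagged gap create sign changes that the flags do not reveal. Whether $k$ signed pulses with no separation can be recovered in polynomial time from $O(k)$ arbitrary samples remains open.
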